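\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{Hyperquot Schemes and Mori Dream Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fix integers $0<r_1<\dots<r_m<n$ and $d_1,\dots,d_m\geq 0$. The \emph{hyperquot scheme} $\CQ_{r,d}$ is the moduli space of chains of subsheaves
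\begin{equation}\label{chain}
S_1\subset S_2\subset\dots\subset S_m\subset \CO_{\BP^1}^n
\end{equation}
in which $S_j$ has rank $r_j$ and degree $-d_j$. It is a smooth projective compactification of the space of degree $d$ maps from $\BP^1$ to a partial flag variety. For $m=1$ it is a Quot scheme, and for $m=n-1$ it is Laumon's space of quasiflags \cite{L}.

We ask whether $\CQ_{r,d}$ is a \emph{Mori dream space} \cite{HK}, that is, whether its Cox ring is finitely generated. For $m=1$ the Picard number is at most $2$ and the answer is known. Str\o mme \cite{St} found the nef cone and Jow \cite{J} the effective cone. Ito \cite{I} then constructed all the small $\BQ$-factorial modifications, and deduced that these Quot schemes are log Fano and Mori dream spaces. For longer chains the Picard number can grow with $m$, and to our knowledge the question has been open. We answer it for all ranks and degrees.

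\begin{theorem}\label{main}
In characteristic $0$, every $\CQ_{r,d}$ is of Fano type, and is therefore a Mori dream space. In every characteristic $p>0$, it is globally $F$-regular. In all characteristics, nef line bundles on $\CQ_{r,d}$ have no higher cohomology.
\end{theorem}

Now replace $\CO_{\BP^1}^n$ by a rank $n$ vector bundle $V$ on a smooth projective complex curve of genus $g\geq 1$. Put $S_0=0$ and $S_{m+1}=V$. Let $\CQ_\Lambda(V)$ be the space of chains for which $S_j/S_{j-1}$ has prescribed rank $n_j\geq 1$ and prescribed determinant $\Lambda_j$, where $\bigotimes_j\Lambda_j\cong\det V$. Write $\mu_j=\deg(\Lambda_j)/n_j$.

\begin{theorem}\label{genus}
Suppose that $\mu_{j+1}-\mu_j\geq g(n_j+n_{j+1})$ for $1\leq j\leq m$. Then for general $(V,\Lambda)$, the space $\CQ_\Lambda(V)$ is a smooth irreducible variety of Fano type, and is therefore a Mori dream space.
\end{theorem}

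For $m=1$, Picard groups in higher genus were computed by Gangopadhyay and Sebastian \cite{GS}, and we understand that the Mori dream property in large degree is due to Gangopadhyay and Ito. The point of Theorem~\ref{genus} is the case $m\geq 2$. We do not treat special bundles $V$ in positive genus.

The closest earlier work on longer chains concerns Drinfeld's space of quasimaps, which is a contraction of Laumon's space. Braverman and Finkelberg \cite{BF} proved that it has rational singularities. They use a volume form with poles on the boundary, and the form $\Omega_d$ below is a variant of theirs. Kato \cite{K} proved that quasimap spaces are Frobenius split. For Theorem~\ref{main} we need a splitting along an ample divisor of Laumon's space itself.

To produce one, we compute the canonical class from the expression of the tangent bundle by Ext groups (compare Negu\c t \cite[Section 5]{N}). This gives an explicit anticanonical divisor, hence a rational volume form $\Omega_d$. The main step is the recursion
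\begin{equation}\label{recursion}
\Res\Omega_d=\text{const}\cdot\frac{dz}{z}\wedge\Omega_{d'},
\end{equation}
where $d'$ is obtained by lowering one degree by $1$, and the residue is taken along a simple correspondence of Finkelberg and Kuznetsov \cite{FK}. It reduces the problem to the ordinary flag variety. Detecting a splitting by successive residues goes back to \cite{MR} and \cite{LMP}. The passage from an anticanonical divisor to a log Fano structure is as for Schubert varieties in \cite{AS}.

Section~\ref{basic} collects the facts that we use about varieties of Fano type and Frobenius splittings. Section~\ref{hyperquot} describes the tangent bundle of a hyperquot scheme. We construct the anticanonical divisor in Section~\ref{divisor}, and prove \eqref{recursion} in Section~\ref{forms}. Theorem~\ref{main} is deduced in Section~\ref{conclusion}, and Theorem~\ref{genus} is proved in Section~\ref{higher}.

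\section{Fano Type and Frobenius Splitting}\label{basic}

\subsection{}
The ground field $k$ is algebraically closed. In characteristic $0$, a normal projective variety $Y$ is \emph{of Fano type} if there is an effective $\BQ$-divisor $\Delta$ such that $(Y,\Delta)$ is klt and $-(K_Y+\Delta)$ is ample. By Kodaira's lemma, this holds if $Y$ is smooth and $-K_Y$ is nef and big. On a variety of Fano type, nef line bundles have no higher cohomology, by the Kawamata--Viehweg theorem.

\begin{theorem}\label{fano facts}
Let $Y$ be of Fano type.
\begin{enumerate}
\item[(a)] If $Y$ is $\BQ$-factorial, then it is a Mori dream space \cite[Corollary 1.3.2]{BCHM}.
\item[(b)] If $Y\to Y'$ is a surjective morphism onto a normal projective variety, then $Y'$ is of Fano type \cite[Corollary 5.2]{FG}.
\end{enumerate}
\end{theorem}

\subsection{}
In characteristic $p$, let $F$ denote the Frobenius morphism. A smooth variety $Y$ is \emph{globally $F$-regular} if for every effective divisor $E$, the map $\CO_Y\to F^e_*\CO_Y(E)$ splits for some $e>0$.

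\begin{theorem}\label{F facts}
Let $Y$ be a smooth projective variety and $D$ an effective divisor on it.
\begin{enumerate}
\item[(a)] In characteristic $p$, if $\CO_Y\to F_*\CO_Y(D)$ splits and $Y\setminus D$ is affine, then $Y$ is globally $F$-regular \cite[Theorem 3.9]{SS}.
\item[(b)] If $Y$ is globally $F$-regular, then nef line bundles on $Y$ have no higher cohomology \cite[Section 4]{Sm}.
\item[(c)] Suppose that $(Y,D)$ is defined over $\BQ$, and that for all large $p$ the map $\CO_Y\to F_*\CO_Y((p-1)D)$ splits on the reduction modulo $p$. Then $(Y,D)$ is log canonical \cite[Theorem 3.7]{HW}.
\end{enumerate}
\end{theorem}

\subsection{}\label{cartier}
Let $Y$ be a smooth variety of dimension $N$ in characteristic $p$. The \emph{Cartier operator} $\kappa$ is an additive operator on rational $N$-forms which satisfies $\kappa(f^p\omega)=f\kappa(\omega)$; see \cite[Section 1.3]{BK}. In any local coordinates, with $dt=dt_1\wedge\dots\wedge dt_N$ and $0\leq a_i\leq p-1$, it is given by
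\begin{equation}\label{cartier formula}
\kappa(t_1^{a_1}\cdots t_N^{a_N}dt)=
\begin{cases}dt&\text{if } a_1=\dots=a_N=p-1,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This formula shows that $\kappa$ preserves regular forms and commutes with \'etale pull-back. It also commutes with the Poincar\'e residue of forms with at most a simple pole. On $\BP^1\times Y$ we have $\kappa(\frac{dz}z\wedge\omega)=\frac{dz}z\wedge\kappa(\omega)$.

\begin{lemma}\label{splitting}
Suppose that $Y$ is projective. Let $\Omega$ be a rational $N$-form with $\dv\Omega=-D$, where $D$ is effective. If $\kappa(\Omega)\neq0$, then $D$ is reduced and $\CO_Y\to F_*\CO_Y((p-1)D)$ splits.
\end{lemma}

\begin{proof}
Suppose that a form $\omega$ has a pole of order at most $pa$ along a prime divisor with local equation $t$. Then $\kappa(\omega)=t^{-a}\kappa(t^{pa}\omega)$ has a pole of order at most $a$. It follows that $f\mapsto\kappa(f\Omega)/\Omega$ is an $\CO_Y$-linear map $F_*\CO_Y((p-1)D)\to\CO_Y$. It sends $1$ to a nonzero global function, which is a constant. After rescaling, it is the required splitting.

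If $D$ had a component of multiplicity $a\geq2$, the pole of $\kappa(\Omega)$ there would have order at most $\lceil a/p\rceil<a$. This is impossible, because $\kappa(\Omega)$ is a nonzero constant multiple of $\Omega$.
\end{proof}

\section{Hyperquot Schemes}\label{hyperquot}

\subsection{}
Write $V=\CO^n_{\BP^1}$, $S_0=0$ and $S_{m+1}=V$. A $T$-point of $\CQ_{r,d}$ is a chain \eqref{chain} on $\BP^1\times T$ whose quotients $V/S_j$ are flat over $T$. The $S_j$ are then locally free. This functor is represented by a projective scheme over $\BZ$.

We use the letters $S_j$ for the universal sheaves as well, and put $G_j=[S_j]-[S_{j-1}]$ in $K$-theory. The projection along the curve is always denoted by $\pi$, and its $K$-theoretic push-forward by $\pi_!$.

The next statement is standard over $\BC$ (\cite{L}, \cite{CF}). For framed complete flags, formula \eqref{tangent} is the restriction to the diagonal of the formula for the Ext bundle in \cite[Section 5]{N}. We recall the proof because we need it in every characteristic.

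\begin{proposition}\label{smooth}
The scheme $\CQ_{r,d}$ is smooth and irreducible, and the class of its tangent bundle is
\begin{equation}\label{tangent}
\sum_{1\leq i<j\leq m+1}\pi_!(G_i^\vee\otimes G_j).
\end{equation}
\end{proposition}

\begin{proof}
If $S$ is a subsheaf and $R$ a quotient of $V$, then $S^\vee\otimes R$ is globally generated on $\BP^1$, so it has no $H^1$. Hence the Quot schemes of $V$ are smooth. For the same reason, the spaces $\bigoplus_{j<m}\Hom(S_j,V/S_{j+1})$ form a vector bundle on the product of the $m$ Quot schemes. The scheme $\CQ_{r,d}$ is the zero locus of its tautological section. The differential of this section is obtained by taking global sections of the difference map
$$
\bigoplus_{j\leq m}S_j^\vee\otimes V/S_j\longrightarrow\bigoplus_{j<m}S_j^\vee\otimes V/S_{j+1}.
$$
This map of sheaves is surjective, since each $V/S_j\to V/S_{j+1}$ is. Let $\CE$ be its kernel. The natural map $V^\vee\otimes V\to\CE$ is surjective at the generic point of $\BP^1$, so $H^1(\CE)=0$. Therefore the differential is surjective. Thus $\CQ_{r,d}$ is smooth, with tangent class $\sum_{j\leq m}\pi_!(S_j^\vee\otimes G_{j+1})$, which equals \eqref{tangent}.

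The argument works over $\BZ$. The fibre over $\BC$ is irreducible by \cite{CF}. Since the family is smooth and projective, all of its geometric fibres are irreducible.
\end{proof}

\subsection{}
We compute the first Chern class of \eqref{tangent} for complete flags. With Section~\ref{higher} in mind, we allow in this subsection any smooth projective curve $C$, of genus $g$, and any vector bundle $V$ of rank $n$ on $C$.

Let $X$ be a smooth projective variety carrying a family of chains $S_1\subset\dots\subset S_n=V$, with $S_i$ of rank $i$. Assume that $\det G_i$ restricts to the same line bundle $L_i$, of degree $e_i$, on every fibre of $\pi$. By the seesaw principle,
$$
\det S_i\cong(L_1\otimes\dots\otimes L_i)\boxtimes\CO_X(-H_i)
$$
for divisor classes $H_i$ on $X$, with $H_0=H_n=0$. The map $\det S_i\to\wedge^iV$ is nonzero on every fibre of $\pi$. It therefore defines a \emph{Pl\"ucker morphism}
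\begin{equation}\label{plucker}
X\longrightarrow\BP\Hom(L_1\otimes\dots\otimes L_i,\wedge^iV),
\end{equation}
and $H_i$ is the pull-back of the hyperplane class. In particular, $H_i$ is nef. Put $l_i=c_1(G_i)=c_1(L_i)+H_{i-1}-H_i$. Then
\begin{equation}\label{squares}
\pi_*\left(\frac{l_i^2}2\right)=e_i(H_{i-1}-H_i),\qquad
\pi_*\left(\sum_{i=1}^n\frac{l_i^2}2\right)=\sum_{i=1}^{n-1}(e_{i+1}-e_i)H_i.
\end{equation}

\begin{proposition}\label{canonical}
In $\Pic(X)\otimes\BQ$, the first Chern class of $\sum_{i<j}\pi_!(G_i^\vee\otimes G_j)$ is
$$
\sum_{i=1}^{n-1}(e_{i+1}-e_i+2-2g)H_i.
$$
\end{proposition}

\begin{proof}
Let $P=\sum_{i<j}G_i^\vee\otimes G_j$. The class $\sum_i G_i=[V]$ is pulled back from a curve, so $\sum_i\ch_2(G_i)=0$ and $(\sum_i l_i)^2=0$. Hence
$$
\ch_2(P)=(n-1)\sum_i\ch_2(G_i)-\sum_{i<j}l_il_j=\sum_i\frac{l_i^2}2.
$$
The restriction of $c_1(P)=\sum_{i<j}(l_j-l_i)$ to $\{\mathrm{pt}\}\times X$ is
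$$
\sum_{j=1}^n(2j-n-1)(H_{j-1}-H_j)=2\sum_{i=1}^{n-1}H_i.
$$
The Grothendieck--Riemann--Roch theorem gives $c_1(\pi_!P)=\pi_*\ch_2(P)+2(1-g)\sum_iH_i$. Now apply \eqref{squares}.
\end{proof}

\subsection{}
We return to $C=\BP^1$ and $V=\CO^n$. For $d=(d_1,\dots,d_{n-1})$, let $X_d$ be the hyperquot scheme of complete flags. Setting $d_0=d_n=0$, we have $e_i=d_{i-1}-d_i$. Put
$$
a_i=e_{i+1}-e_i=2d_i-d_{i-1}-d_{i+1}.
$$
The maximal torus of $GL_n\times PGL_2$ has finitely many fixed points on $X_d$, since at a fixed point each $S_i$ is a direct sum of monomial ideals in the coordinate summands of $V$. By \cite{BB}, $X_d$ contains an open subset isomorphic to an affine space, so $\Pic(X_d)$ is torsion-free. Propositions~\ref{smooth} and~\ref{canonical} now give
\begin{equation}\label{dim and K}
\dim X_d=\binom n2+2\sum_id_i,\qquad -K_{X_d}\sim\sum_i(a_i+2)H_i.
\end{equation}

\begin{remark}
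The class $-K_{X_d}$ need not be nef. For $n=3$ and $d=(3,0)$ it is $8H_1-H_2$. Fix $S_1\cong\CO(-3)$ inside the first summand of $V$, and let $S_2$ run over the constant planes containing that summand. On the resulting curve, $-K_{X_d}$ has degree $-1$.
\end{remark}

\section{The Divisor $D$}\label{divisor}

\subsection{}
For $1\leq i\leq n-1$, let $Z_i\subset\BP^1\times X_d$ be the zero scheme of $\wedge^iS_i\to\wedge^iS_{i+1}$. It is finite over $X_d$, because $S_i\to S_{i+1}$ is an injection of sheaves on every fibre of $\pi$. A point $(z,S)$ lies outside $\bigcup_iZ_i$ if and only if $S$ is a flag of subbundles of $V$ near $z$.

Suppose that $d_i>0$, and let $d'$ be obtained from $d$ by lowering $d_i$ by $1$. Objects attached to $X_{d'}$ will carry a prime. Put
$$
W=(\BP^1\times X_{d'})\setminus\bigcup_jZ_j'.
$$
Define $\iota:W\to X_d$ by $\iota(z,S')=S$, where $S_j=S_j'$ for $j\neq i$ and
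\begin{equation}\label{hecke}
S_i=\ker\left(S_i'\to(S_i'/S_{i-1}')|_z\right).
\end{equation}
This formula makes sense in families. It describes an open part of the simple correspondence of \cite{FK}.

\begin{lemma}\label{open part}
The map $(z,S')\mapsto(z,\iota(z,S'))$ is an isomorphism from $W$ onto an open subscheme $Z_i^\circ\subset Z_i$. This subscheme is disjoint from $Z_j$ for $j\neq i$, and it is unramified over $X_d$.
\end{lemma}

\begin{proof}
Let $U\subset\BP^1\times X_d$ be the open set on which $S_j$ is a subbundle of $V$ for all $j\neq i$. It does not meet $Z_j$ for $j\neq i$. On $U$, the scheme $Z_i$ is the zero scheme of the map
$$
u:S_i/S_{i-1}\longrightarrow S_{i+1}/S_{i-1}
$$
from a line bundle to a bundle of rank $2$. Let $Z_i^\circ\subset Z_i\cap U$ be the open locus where the derivative of $u$ along $\BP^1$ is nonzero. Its fibres over $X_d$ are finite and reduced, so it is unramified over $X_d$.

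Construction \eqref{hecke} maps $W$ to $Z_i^\circ$. Conversely, take a $T$-point $(z,S)$ of $Z_i^\circ$, and let $t$ be a local equation of the graph $\Gamma\subset\BP^1\times T$ of $z$. Near $\Gamma$ we have $u=tu'$ with $u'$ nowhere zero. Define $S_i'$ near $\Gamma$ as the preimage in $S_{i+1}$ of the image of $u'$, and as $S_i$ away from $\Gamma$. Together with $S'_j=S_j$ for $j\neq i$, this gives a $T$-point of $W$. The two constructions are inverse to each other.
\end{proof}

\begin{lemma}\label{codim}
A general point of $X_d$ is a flag of subbundles. Consequently, each $Z_j$ has codimension at least $2$ in $\BP^1\times X_d$.
\end{lemma}

\begin{proof}
We use induction on $\sum_jd_j$. The points of $X_0$ are the constant flags. If $d_i>0$, choose a flag of subbundles $S'\in X_{d'}$ and a point $z\in\BP^1$, and put $S=\iota(z,S')$. Then $(z,S)$ is the only point of $\bigcup_jZ_j$ over $S$. By Lemma~\ref{open part} and \eqref{dim and K}, the union has dimension $\dim X_{d'}+1=\dim X_d-1$ at this point. An irreducible component which surjects onto $X_d$ would pass through $(z,S)$, so there is no such component. Both claims follow, because the $Z_j$ are finite over $X_d$.
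\end{proof}

\subsection{}
By Lemma~\ref{codim} and the Hilbert--Burch theorem, $Z_i$ is empty or of pure codimension $2$, and $S_{i+1}/S_i\cong I_{Z_i}\otimes\det G_{i+1}$. Define effective divisors on $X_d$ by
$$
\partial_i=\pi_*[Z_i],\qquad\partial=\sum_{i=1}^{n-1}\partial_i.
$$
The complement of $\partial$ is the locus of flags of subbundles. Since $\ch_2(G_{i+1})=l_{i+1}^2/2-[Z_i]$, formula \eqref{squares} gives
\begin{equation}\label{ch2}
\pi_*\ch_2(S_i)=\sum_{j\leq i}e_j(H_{j-1}-H_j)-\sum_{j<i}\partial_j.
\end{equation}
For $i=n$ the left hand side vanishes, and we obtain
\begin{equation}\label{boundary class}
\partial\sim\sum_ia_iH_i.
\end{equation}

The Pl\"ucker coordinates of $S_i$ are sections of $\CO(d_i)\boxtimes\CO(H_i)$, indexed by the $i$-element subsets of $\{1,\dots,n\}$. Let $b_i^0$ be the coordinate indexed by $\{1,\dots,i\}$, evaluated at $0\in\BP^1$. Let $b_i^\infty$ be the coordinate indexed by $\{n-i+1,\dots,n\}$, evaluated at $\infty\in\BP^1$. These are sections of $\CO(H_i)$. They do not vanish at a general $GL_n$-translate of a flag of subbundles. We set
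$$
D=\partial+\sum_{i=1}^{n-1}\left(\dv b_i^0+\dv b_i^\infty\right).
$$

\begin{proposition}\label{anticanonical}
We have $D\sim-K_{X_d}$. Moreover, there is an effective ample divisor $A$ with the same support as $D$.
\end{proposition}

\begin{proof}
The first statement follows from \eqref{dim and K} and \eqref{boundary class}.

For $t\gg0$, the subspaces $H^0(S_i(t))\subset H^0(V(t))$ embed $X_d$ in a product of Grassmannians. So the class $A_0=-\sum_ic_1(\pi_!S_i(t))$ is ample. By Grothendieck--Riemann--Roch,
$$
c_1(\pi_!S_i(t))=\pi_*\ch_2(S_i)-(t+1)H_i.
$$
Thus \eqref{ch2} shows that $A_0\sim\sum_iu_i\partial_i+\sum_iv_iH_i$ for some integers $u_i,v_i$. Using \eqref{boundary class}, we get for all integers $M$ and $N$
$$
2A_0+2M\sum_iH_i\sim\sum_i2(u_i+N)\partial_i+\sum_i(v_i-Na_i+M)\left(\dv b_i^0+\dv b_i^\infty\right).
$$
Choose first $N$ and then $M\geq 0$ so large that all the coefficients on the right are positive, and let $A$ be the right hand side. It is ample because the $H_i$ are nef.
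\end{proof}

\section{The Forms $\Omega_d$}\label{forms}

\subsection{}
By Proposition~\ref{anticanonical}, there is a rational top-degree form $\Omega_d$ on $X_d$ with $\dv\Omega_d=-D$. It is unique up to a scalar.

\begin{theorem}\label{nonzero}
In every characteristic $p>0$ and for every $d$, we have $\kappa(\Omega_d)\neq0$.
\end{theorem}

The proof is by induction on $\sum_jd_j$, and it occupies the rest of this section.

\subsection{}
The space $X_0$ is the flag variety, for which the statement is classical \cite[Section 2.3]{BK}. Here is a direct check. The open set where all $b_i^0\neq0$ consists of the flags spanned by the columns of lower unitriangular matrices $(x_{uv})$. On this set $\Omega_0=dx/b$, where $dx=\bigwedge_{u>v}dx_{uv}$ and $b=\prod_ib_i^\infty$. The function $b_i^\infty$ is the lower left $i\times i$ minor.

Give $x_{uv}$ the weight $M-(u-v)^2$, with $M\gg0$. Every monomial of degree $i$ in $b_i^\infty$ has $\sum(u-v)=i(n-i)$. So $b_i^\infty$ has a unique monomial of largest weight, namely the product of the $x_{uv}$ with $u-v=n-i$. Therefore $\prod_{u>v}x_{uv}^{p-1}$ is the unique monomial of largest weight in $b^{p-1}$, and its coefficient is $1$. By \eqref{cartier formula},
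$$
\kappa(\Omega_0)=b^{-1}\kappa(b^{p-1}dx)\neq0.
$$

\subsection{}
Now suppose that $d_i>0$, and keep the notation $d'$, $W$, $\iota$ of Section~\ref{divisor}. By induction $\kappa(\Omega_{d'})\neq0$, so $D'$ is reduced by Lemma~\ref{splitting}. Hence the divisor
$$
E=\BP^1\times D'+\{0\}\times X_{d'}+\{\infty\}\times X_{d'}=-\dv\left(\frac{dz}z\wedge\Omega_{d'}\right)
$$
is reduced. Let $\Theta\subset X_d$ be the closure of $\iota(W)$. It is a prime divisor, by Lemma~\ref{open part} and \eqref{dim and K}.

\begin{proposition}\label{residue}
The form $\Omega_d$ has a simple pole along $\Theta$, and $\iota:W\to\Theta$ is generically \'etale. For some $c\in k^*$ we have
$$
\iota^*\Res_\Theta\Omega_d=c\cdot\frac{dz}z\wedge\Omega_{d'}.
$$
\end{proposition}

\begin{proof}
Take any $w=(z,S')\in W$ and put $S=\iota(w)$. The scheme $\bigsqcup_jZ_j$ is finite over $X_d$. So over a suitable \'etale neighbourhood of $S$, it is a disjoint union of pieces, one for each point of its fibre over $S$. By Lemma~\ref{open part}, we may assume that the piece through $(z,S)$ is an \'etale neighbourhood of $w$ in $W$, and that it maps isomorphically onto a smooth divisor $\Theta_w$. On this neighbourhood of $S$ we can write
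$$
D=\Theta_w+R_w.
$$
Here $R_w$ is the effective divisor formed by the push-forwards of the other pieces and by the divisors of all the $b_j^0$ and $b_j^\infty$.

We claim that $R_w$ passes through $S$ if and only if $w\in E$. There are two contributions to examine.
\begin{itemize}
\item There is another piece if and only if $S$ fails to be a flag of subbundles at a point different from $z$. The flags $S$ and $S'$ agree away from $z$, and $S'$ is a flag of subbundles near $z$. So this happens if and only if $S'\in\partial'$.
\item For $j\neq i$, the Pl\"ucker coordinates of $S_j$ are those of $S_j'$. The coordinates of $S_i$ are those of $S_i'$, multiplied by a linear form vanishing at $z$. So some $b_j^0$ or $b_j^\infty$ vanishes at $S$ if and only if either $z\in\{0,\infty\}$ or one of the corresponding sections on $X_{d'}$ vanishes at $S'$.
\end{itemize}
This proves the claim.

Apply the claim first to a point $w\notin E$. Then $D=\Theta_w$ near $S$. Hence $\Theta$ has multiplicity $1$ in $D$, and $W\to\Theta$ is \'etale at $w$. Therefore $\omega=\iota^*\Res_\Theta\Omega_d$ is a nonzero rational top-degree form on $\BP^1\times X_{d'}$.

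Now let $w\in W$ be arbitrary. The divisor $\Theta_w$ is a branch of $\Theta$, so it is not a component of $R_w$. By adjunction, $\dv\omega=-R_w|_{\Theta_w}$ near $w$. The claim shows that on $W$, the divisor $-\dv\omega$ is effective and has the same support as $E$. The complement of $W$ has codimension at least $2$ by Lemma~\ref{codim}, and $E$ is reduced. Thus $-\dv\omega\geq E$ on the whole of $\BP^1\times X_{d'}$. So $(\frac{dz}z\wedge\Omega_{d'})/\omega$ is a nonzero regular function on a projective variety, and it is constant.
\end{proof}

By the properties of $\kappa$ listed in Section~\ref{cartier}, we conclude that
$$
\iota^*\Res_\Theta\kappa(\Omega_d)=\kappa\left(c\cdot\frac{dz}z\wedge\Omega_{d'}\right)=c^{1/p}\cdot\frac{dz}z\wedge\kappa(\Omega_{d'})\neq0.
$$
This completes the proof of Theorem~\ref{nonzero}.

\section{The Mori Dream Property}\label{conclusion}

\subsection{}
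We first treat complete flags.

\begin{theorem}\label{complete}
The variety $X_d$ is globally $F$-regular in characteristic $p>0$, and of Fano type in characteristic $0$.
\end{theorem}

\begin{proof}
In characteristic $p$, Theorem~\ref{nonzero} and Lemma~\ref{splitting} show that $\CO\to F_*\CO((p-1)D)$ splits. Then so does $\CO\to F_*\CO(D)$. The complement of $D$ is affine by Proposition~\ref{anticanonical}, and Theorem~\ref{F facts}(a) applies.

The schemes $X_d$ and $Z_i$ and the sections $b_i^0,b_i^\infty$ are defined over $\BZ$. So for all large $p$, the characteristic $0$ pair $(X_d,D)$ reduces to the pair just considered. By Theorem~\ref{F facts}(c), it is log canonical. Since $X_d$ is smooth, $(X_d,(1-\varepsilon)D)$ is klt for $0<\varepsilon\leq1$.

Take $A$ as in Proposition~\ref{anticanonical}, and put $\Delta=D-\eta A$ for a small rational $\eta>0$. The divisors $A$ and $D$ have the same support, so $0\leq\Delta\leq(1-\varepsilon)D$ for some $\varepsilon>0$. Thus $(X_d,\Delta)$ is klt, and $-(K_{X_d}+\Delta)\sim_\BQ\eta A$ is ample.
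\end{proof}

\subsection{}
Theorem~\ref{complete} puts no condition on the degrees. We may therefore use any refinement of a partial flag.

\begin{lemma}\label{domination}
For every $r$ and $d$, there are $\tilde d$ and a surjective morphism $f:X_{\tilde d}\to\CQ_{r,d}$ with $f_*\CO=\CO$.
\end{lemma}

\begin{proof}
Let $K$ be the function field of $\CQ_{r,d}$, and consider the generic chain $S_1\subset\dots\subset S_{m+1}=V$ on $\BP^1_K$. Its stalk at the generic point of $\BP^1_K$ is a partial flag in $K(z)^n$. Refine it to a complete flag $U_1\subset\dots\subset U_n$. With $r_0=0$ and $r_{m+1}=n$, put
$$
\tilde S_i=S_j\cap U_i\qquad\text{for } r_{j-1}<i\leq r_j.
$$
This is a complete flag of subsheaves with $\tilde S_{r_j}=S_j$. So it is a $K$-point of $X_{\tilde d}$ for some $\tilde d$. Let $f$ be the map which forgets the new steps. It is proper and has a rational section, so it is surjective. In its Stein factorization $X_{\tilde d}\to Y\to\CQ_{r,d}$, the variety $Y$ is integral, and the finite map $Y\to\CQ_{r,d}$ has a rational section. This map is then birational, and it is an isomorphism because $\CQ_{r,d}$ is normal.
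\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In characteristic $0$, combine Theorem~\ref{complete}, Lemma~\ref{domination} and Theorem~\ref{fano facts}. In characteristic $p$, let $B$ be an effective divisor on $\CQ_{r,d}$. By Theorem~\ref{complete}, the map $\CO\to F^e_*\CO(f^*B)$ splits on $X_{\tilde d}$ for some $e$. Applying $f_*$ and the projection formula gives a splitting of $\CO\to F^e_*\CO(B)$ on $\CQ_{r,d}$. The vanishing statement follows from the Kawamata--Viehweg theorem and Theorem~\ref{F facts}(b).
\end{proof}

\section{Curves of Positive Genus}\label{higher}

\subsection{}\label{stacks}
Let $C$ be a smooth projective complex curve of genus $g\geq1$. A \emph{type} is a sequence $\tau=(n_j,\delta_j)_{1\leq j\leq m+1}$ with $n_j\geq1$ and $\delta_j\in\BZ$; we allow $m=0$. Let $\fF_\tau$ be the stack of chains $S_1\subset\dots\subset S_{m+1}=V$ in which $V$ is a varying vector bundle, and $S_j/S_{j-1}$ has rank $n_j$ and degree $\delta_j$.

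The stack of coherent sheaves on $C$ of given positive rank and given degree is smooth and irreducible. Stacks of extensions are vector bundle stacks over products of such stacks (see \cite{L} and \cite[Section 3]{GHS}). Hence $\fF_\tau$ is smooth and irreducible, and the flags of subbundles are dense in it. The class of its tangent complex is $-\sum_{i\geq j}\pi_!(G_i^\vee\otimes G_j)$.

Let $\fB_\tau$ be the product of the stack of bundles $V$ with the Picard varieties $\Pic^{\delta_j}(C)$ for $j\leq m$. Its points are the pairs $(V,\Lambda)$, since $\Lambda_{m+1}$ is determined by the other data. Taking determinants gives a representable projective morphism $\fF_\tau\to\fB_\tau$, whose fibres are the spaces $\CQ_\Lambda(V)$.

Over a dense open substack of $\fB_\tau$, this morphism is smooth and the flags of subbundles are dense in its fibres. The stack of bundles has tangent class $-\pi_!(V^\vee\otimes V)$, and Picard varieties have trivial tangent bundles. So the tangent class of such a fibre is \eqref{tangent}, up to a trivial class.

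\subsection{}
We refine flags one step at a time.

\begin{lemma}\label{refine}
Suppose that $n_j\geq2$ and that $e\in\BZ$ satisfies $\delta_j/n_j-e>g-1$. Let $\tau'$ be obtained from $\tau$ by replacing $(n_j,\delta_j)$ with $(1,e),(n_j-1,\delta_j-e)$. Then the morphism
$$
\fF_{\tau'}\longrightarrow\fF_\tau\times\Pic^e(C),
$$
which forgets the new step and records the determinant of the new rank one subquotient, is proper and has nonempty connected fibres.
\end{lemma}

\begin{proof}
Both sides are projective over $\fB_{\tau'}\cong\fB_\tau\times\Pic^e(C)$, so the morphism is proper. Over a point $(S,L)$ where $S$ is a flag of subbundles, the fibre is $\BP\Hom(L,S_j/S_{j-1})$. This projective space is nonempty, because
$$
\chi(L^{-1}\otimes S_j/S_{j-1})=n_j(\delta_j/n_j-e+1-g)>0.
$$
Such points form a dense open substack, so the morphism is surjective. Its source is irreducible, its target is normal, and its general fibre is connected. By Zariski's connectedness theorem, applied on a smooth atlas of the target, all fibres are connected.
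\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem~\ref{genus}]
Let $\delta_j=\deg\Lambda_j$, and let $\tau$ be the corresponding type. To the $j$-th block we attach the integers
$$
\left\lfloor\frac{\delta_j+s-1}{n_j}\right\rfloor+g(2s-n_j-1),\qquad s=1,\dots,n_j.
$$
Their sum is $\delta_j$, and they increase in steps of at least $2g$. The first is $\lfloor\mu_j\rfloor-g(n_j-1)$ and the last is $\lceil\mu_j\rceil+g(n_j-1)$. Concatenate the blocks to a sequence $e_1,\dots,e_n$. The step from block $j$ to block $j+1$ is
$$
\lfloor\mu_{j+1}\rfloor-\lceil\mu_j\rceil-g(n_j+n_{j+1}-2)>2g-2,
$$
by the hypothesis. Therefore
\begin{equation}\label{gaps}
e_{i+1}-e_i\geq2g-1\qquad\text{for all } i.
\end{equation}
Let $\tilde\tau$ be the type $(1,e_1),\dots,(1,e_n)$. The morphism $\fB_{\tilde\tau}\to\fB_\tau$ is smooth and surjective. So a general $(V,\Lambda)$ lies in the dense open substack of Section~\ref{stacks}, and has a lift $(V,L)$ in the corresponding open substack of $\fB_{\tilde\tau}$. Both $\CQ_\Lambda(V)$ and $X=\CQ_L(V)$ are then smooth.

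By \eqref{gaps}, for any $s<t$ the average of $e_s,\dots,e_t$ exceeds $e_s$ by at least $g-\frac12$. So Lemma~\ref{refine} applies at every step when we refine $\tau$ to $\tilde\tau$. It also applies at every step when we refine the one-block type $(n,\deg V)$ to $\tilde\tau$. The first refinement shows that $X\to\CQ_\Lambda(V)$ is surjective. The second writes the map from $X$ to a point as a composite of proper maps with nonempty connected fibres. Hence $X$ and $\CQ_\Lambda(V)$ are nonempty and irreducible.

By Proposition~\ref{canonical},
$$
-K_X\sim_\BQ\sum_{i=1}^{n-1}(e_{i+1}-e_i+2-2g)H_i,
$$
and all the coefficients are positive by \eqref{gaps}. So $-K_X$ is the pull-back of an ample class under the product of the Pl\"ucker morphisms \eqref{plucker}. This product is injective on the dense open set of flags of subbundles. Thus $-K_X$ is nef and big, and $X$ is of Fano type. Theorem~\ref{fano facts} now shows that $\CQ_\Lambda(V)$ is of Fano type and a Mori dream space.
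\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[AS]{AS} D. Anderson, A. Stapledon, \emph{Schubert varieties are log Fano over the integers}, Proc. Amer. Math. Soc. 142 (2014).

\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BF]{BF} A. Braverman, M. Finkelberg, \emph{Semi-infinite Schubert varieties and quantum $K$-theory of flag manifolds}, J. Amer. Math. Soc. 27 (2014).

\bibitem[BK]{BK} M. Brion, S. Kumar, \emph{Frobenius splitting methods in geometry and representation theory}, Birkh\"auser, 2005.

\bibitem[CF]{CF} I. Ciocan-Fontanine, \emph{On quantum cohomology rings of partial flag varieties}, Duke Math. J. 98 (1999).

\bibitem[FG]{FG} O. Fujino, Y. Gongyo, \emph{On canonical bundle formulas and subadjunctions}, Michigan Math. J. 61 (2012).

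\bibitem[FK]{FK} M. Finkelberg, A. Kuznetsov, \emph{Global intersection cohomology of quasimaps' spaces}, Int. Math. Res. Not. (1997).

\bibitem[GHS]{GHS} O. Garc\'ia-Prada, J. Heinloth, A. Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. 16 (2014).

\bibitem[GS]{GS} C. Gangopadhyay, R. Sebastian, \emph{Picard groups of some Quot schemes}, Int. Math. Res. Not. (2024).

\bibitem[HK]{HK} Y. Hu, S. Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem[HW]{HW} N. Hara, K.-i. Watanabe, \emph{$F$-regular and $F$-pure rings vs.\ log terminal and log canonical singularities}, J. Algebraic Geom. 11 (2002).

\bibitem[I]{I} A. Ito, \emph{On birational geometry of the space of parametrized rational curves in Grassmannians}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem[J]{J} S.-Y. Jow, \emph{The effective cone of the space of parametrized rational curves in a Grassmannian}, Math. Z. 272 (2012).

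\bibitem[K]{K} S. Kato, \emph{Frobenius splitting of Schubert varieties of semi-infinite flag manifolds}, Forum Math. Pi 9 (2021).

\bibitem[L]{L} G. Laumon, \emph{Faisceaux automorphes li\'es aux s\'eries d'Eisenstein}, in: Automorphic forms, Shimura varieties, and $L$-functions, Vol.~I, Academic Press, 1990.

\bibitem[LMP]{LMP} V. Lakshmibai, V. B. Mehta, A. J. Parameswaran, \emph{Frobenius splittings and blow-ups}, J. Algebra 208 (1998).

\bibitem[MR]{MR} V. B. Mehta, A. Ramanathan, \emph{Frobenius splitting and cohomology vanishing for Schubert varieties}, Ann. of Math. 122 (1985).

\bibitem[N]{N} A. Negu\c t, \emph{Laumon spaces and the Calogero--Sutherland integrable system}, Invent. Math. 178 (2009).

\bibitem[Sm]{Sm} K. E. Smith, \emph{Globally $F$-regular varieties: applications to vanishing theorems for quotients of Fano varieties}, Michigan Math. J. 48 (2000).

\bibitem[SS]{SS} K. Schwede, K. E. Smith, \emph{Globally $F$-regular and log Fano varieties}, Adv. Math. 224 (2010).

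\bibitem[St]{St} S. A. Str\o mme, \emph{On parametrized rational curves in Grassmann varieties}, in: Space curves, Lecture Notes in Math. 1266, Springer, 1987.

\end{thebibliography}

\end{document}
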